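# Canonical systems of the Szegő/Blaschke class: a description of the Hamiltonians and of the Sturm–Liouville case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupin, Peherstorfer, Volberg and Yuditskii associated a canonical system with arbitrary scattering data satisfying the Szegő and Blaschke conditions. We determine which canonical systems satisfy these two conditions. The criterion is the convergence of a multiscale sum of local deviations of the Hamiltonian from the free Sturm–Liouville Hamiltonian. No regularity or semiboundedness is assumed. The criterion follows from a non-linear Littlewood–Paley estimate, which is two-sided and holds at every scale with absolute constants. As an application, we identify the Szegő/Blaschke data of Sturm–Liouville operators with potentials in $H^{-1}(\mathbb R)$.

## 1. Hamiltonians in the Szegő/Blaschke setting

A basic task of inverse scattering is to match a class of data with a class of operators. Following [19], the paper [14] starts from the data. The reflection coefficient $s_+$ satisfies the Szegő condition, and the eigenvalues $-\kappa_j^2$ satisfy the Blaschke condition in $\mathbb C\setminus\mathbb R_+$, so they may accumulate at both $0$ and $-\infty$. The resulting operators are canonical systems. Their Hamiltonians are not characterized in [14], and the problem of recognizing the data of Sturm–Liouville operators is left open there.

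We solve the first problem in full, and the second for potentials in $H^{-1}(\mathbb R)$. We do not treat potentials that are only locally in $H^{-1}$, or uniqueness in the inverse problem.

The closest results are those of Bessonov and Denisov. They described the Krein strings of the Szegő class [1, 3], where there is no negative spectrum, and the canonical systems with a logarithmic integral convergent over the whole axis [2]; see also [4]. Eigenvalues cause a difficulty because the logarithmic integral and the Blaschke sum enter the trace formula with opposite signs. Thus the theorems for Jacobi matrices in [16, 11, 18] describe one of the two conditions only under an additional hypothesis. The unconditional theorems of Killip and Simon [11, 12], and their counterparts for indefinite strings due to Eckhardt and Kostenko [7], concern weaker conditions for which the signs agree. Inverse scattering for $L^2$ potentials is studied in [22]. Our approach is to prove a positive sum rule at each scale and then sum over the scales.

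This section contains the definitions and the results. Section 2 compares the deviations of the Hamiltonian with an integral built from the Weyl solution. Sections 3 and 4 evaluate this integral in spectral terms. Section 5 deals with the Sturm–Liouville equation, and the appendix gives an example. Constants in $C$, $O(\cdot)$ and $\asymp$ are absolute unless stated otherwise. Both sides of a relation may be $+\infty$.

Consider on $\mathbb R$ or $\mathbb R_+$ the system
$$y'=zJH(t)y,\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad z=\lambda^2. \tag{1.1}$$
Here $H\ge0$ is real, locally integrable and nonzero a.e. Systems normalized at a non-real point, as in [14], are brought to this form using the transfer matrix at $z=0$. For an interval $I$ put
$$\ell(I)=\Big(12\det\int_IH\,dt\Big)^{1/4}.$$
*We assume throughout that $\ell(I)=\infty$ for unbounded $I$.* This excludes only limit circle ends and indivisible half-lines. In those cases the Weyl function is meromorphic in $\mathbb C$ and the Szegő condition fails. See [17] for the general theory.

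For $z\in\mathbb C_+$, let $f^\pm(t,z)$ be the solutions that are $H$-square integrable at $\pm\infty$. The Weyl functions $m_\pm=\pm f_1^\pm(0)/f_2^\pm(0)$ map $\mathbb C_+$ into itself. Jost solutions are multiples of $f^\pm$. Hence, whatever their normalization, the scattering relation gives $|s_+|=|\det(\overline{f^+},f^-)/\det(f^+,f^-)|$. We take this as the definition of $|s_+|$ for every system on $\mathbb R$, so that
$$L(\lambda):=\log\frac1{1-|s_+(\lambda)|^2}=\log\frac{|m_++m_-|^2}{4\operatorname{Im}m_+\operatorname{Im}m_-}(\lambda^2+i0),\qquad\lambda>0 .$$
Sums over $j$ run over all points $-\kappa_j^2$, $\kappa_j>0$, of the spectrum. They are infinite if there is essential spectrum in $(-\infty,0)$.

**Definition 1.1.** A system on $\mathbb R$ is of the *Szegő/Blaschke class* if
$$\int_0^\infty\frac{L(\lambda)}{1+\lambda^2}\,d\lambda<\infty,\qquad \sum_j\frac{\kappa_j}{1+\kappa_j^2}<\infty .$$
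On $\mathbb R_+$ we replace $L(\lambda)$ by $-\log\operatorname{Im}m_+(\lambda^2+i0)$ and use the spectrum of $m_+$.

We call $H$ a *Sturm–Liouville Hamiltonian with potential* $q\in H^{-1}_{\rm loc}$ if, after an increasing locally absolutely continuous change of variable $x=x(t)$,
$$H\,dt=\xi\xi^T dx,\qquad \xi\in H^1_{\rm loc},\quad \xi''=q\xi,\quad \xi_1'\xi_2-\xi_1\xi_2'=1. \tag{1.2}$$
Then $\varphi=\xi^Ty$ solves $-\varphi''+q\varphi=z\varphi$. The Wronskian condition determines $dx$, $\pm\xi$ and $q$ uniquely. For $q=0$ we have
$$H_\circ(x)=\begin{bmatrix}x^2&x\\x&1\end{bmatrix},\qquad m_\pm=m_\circ:=i\sqrt z,\qquad \ell(I)=|I| .$$
The matrix $H_\circ(x)$ annihilates $(1,-x)^T$. We measure the failure of this property.

**Definition 1.2.** For a compact interval $I$ let
$$\delta(I)=\inf_{A\in SL_2(\mathbb R)}\int_I\begin{bmatrix}1&-x(t)\end{bmatrix}A^TH(t)A\begin{bmatrix}1\\-x(t)\end{bmatrix}dt,\qquad x(t)=\int_{\min I}^t(A^THA)_{22}. \tag{1.3}$$
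Given $h>0$, define an increasing sequence by $t_0=0$ and $\ell([t_n,t_{n+1}])=h$, where $n\in\mathbb Z$ on $\mathbb R$ and $n\ge0$ on $\mathbb R_+$. Put
$$\mathcal B(h)=\sum_n\log\big(1+h^{-3}\delta([t_n,t_{n+2}])\big).$$

No differential equation has to be solved to find $\mathcal B(h)$. The ratio $\delta/\ell^3$ plays the role of the squared $\beta$-number of Jones [10]. Partitions by $\det\int H$ were used in [15] to count eigenvalues of systems with discrete spectrum.

**Theorem 1.3.** *A canonical system on $\mathbb R$ or $\mathbb R_+$ is of the Szegő/Blaschke class if and only if*
$$\sum_{k\in\mathbb Z}2^{-|k|}\,\mathcal B(2^k)<\infty .$$

On the line, each term has its own spectral meaning.

**Theorem 1.4.** *Let $\omega(u)=u^3/(1+u^2)^3$. For every canonical system on $\mathbb R$ and every $h>0$,*
$$\mathcal B(h)\asymp\sum_j\omega(h\kappa_j)+\int_0^\infty\omega(h\lambda)L(\lambda)\frac{d\lambda}{\lambda}.$$

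**Corollary 1.5.** *Let $|\alpha|,|\beta|<3$. Put $\phi(\lambda)=\lambda^\alpha$ for $\lambda\le1$ and $\phi(\lambda)=\lambda^\beta$ for $\lambda>1$. For systems on $\mathbb R$, with constants depending on $\alpha,\beta$,*
$$\sum_{k\in\mathbb Z}\phi(2^{-k})\mathcal B(2^k)\asymp\sum_j\phi(\kappa_j)+\int_0^\infty\phi(\lambda)L(\lambda)\frac{d\lambda}\lambda .$$

Indeed, summing two geometric series gives
$$\sum_k\phi(2^{-k})\,\omega(2^k\lambda)\asymp\phi(\lambda). \tag{1.4}$$
The case $\alpha=1$, $\beta=-1$ is Theorem 1.3 on $\mathbb R$. The scale-covariant case $\alpha=\beta=1$ forces the system to be a Sturm–Liouville equation.

**Theorem 1.6.** *For a canonical system on $\mathbb R$, the quantity*
$$\mathcal E=\sum_j\kappa_j+\int_0^\infty L(\lambda)\,d\lambda$$
*is finite if and only if $H$ is a Sturm–Liouville Hamiltonian on $x\in\mathbb R$ with $q=\rho'+u$, where $\rho\in L^2(\mathbb R)$ and $u\in L^1(\mathbb R)$ are real. Moreover,*
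$$\mathcal E\asymp\inf\{\|\rho\|_2^2+\|u\|_1:\ q=\rho'+u\}.$$

**Corollary 1.7.** *A Szegő/Blaschke system on $\mathbb R$ is a Sturm–Liouville equation with $q\in H^{-1}(\mathbb R)$ if and only if*
$$\sup_j\kappa_j<\infty\qquad\text{and}\qquad\int_0^\infty\log(1-|s_+(\lambda)|^2)\,d\lambda>-\infty .$$

Decompositions $q=\rho'+u$ were obtained by Damanik and Remling [5] from the eigenvalues of the two operators $-d^2/dx^2\pm q$. In Theorem 1.6 only one operator is used, and the existence of $q$ is part of the conclusion.

## 2. The Weyl solution and the deviations of the Hamiltonian

### 2.1. Definitions and notation

The substitution $y=A\tilde y$ with a constant $A\in SL_2(\mathbb R)$ replaces $H$ by $A^THA$. We call it a change of gauge. It preserves $\ell$ and $\delta$.

A matrix $A$ in (1.3) is called a *frame* on $I=[s,s']$. Put
$$N(x)=\begin{bmatrix}1&0\\-x&1\end{bmatrix},\qquad A(t)=AN(x(t)),\qquad\Gamma(t)=A(t)^TH(t)A(t).$$
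Then $\Gamma_{22}=x'$. The *length* of the frame is $X=x(s')$, and its *error* is $\varepsilon=(\int_I\Gamma_{11})^{1/2}$. Thus $\delta(I)=\inf\varepsilon^2$. The restriction of the frame to a subinterval starting at $t$ is $A(t)$. Its error is at most $\varepsilon$.

Replacing $H$ by $h^{-2}H$ and $A$ by $A\operatorname{diag}(h^{-1/2},h^{1/2})$ has the effect
$$\ell\mapsto \ell/h,\qquad x\mapsto x/h,\qquad\delta\mapsto\delta/h^3,\qquad m_\pm(z)\mapsto m_\pm(z/h^2). \tag{2.1}$$
So it suffices to work with $h=1$.

The reflection $\check H(t)=\sigma H(-t)\sigma$, $\sigma=\operatorname{diag}(1,-1)$, interchanges $m_+$ and $m_-$. It preserves $\ell$, and also $\delta$, as the frame $\sigma A(s')\sigma$ shows.

Write $f=f^+$ and $m_t=f_1(t)/f_2(t)$. The quantities
$$W=\operatorname{Im}(f_1\bar f_2)=|f_2|^2\operatorname{Im}m_t>0,\qquad U=\det(\partial_zf,f)=f_2^2\,\partial_zm_t$$
are gauge invariant. By (1.1),
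$$W'=-\operatorname{Im}z\; f^*Hf,\qquad U'=-f^THf. \tag{2.2}$$
At $z=i$ define
$$g=\frac f{\sqrt W},\qquad d\tau=g^*Hg\,dt=-d\log W,\qquad a=\frac{g^THg}{g^*Hg},\qquad w=\frac UW,\qquad v=(1-i)w .$$
Since $\det(g,\bar g)=2i$, we have $g^*Hg>0$ a.e. Also $|a|\le1$, and $|w|\le1$ by the Schwarz–Pick lemma. Up to normalization, $\tau$ and $a$ are the parameters of the Arov gauge [4].

Expanding $JHg$ in the basis $g,\bar g$ gives $iJHg\,dt=\frac12(a\bar g-g)\,d\tau$. Together with (2.2), this yields
$$\frac{dg}{d\tau}=\frac a2\,\bar g,\qquad\frac{dw}{d\tau}=w-a,\qquad\frac{dv}{d\tau}=iv+(1-i)(v-a). \tag{2.3}$$
A real vector $e$ has the form $cg+\bar c\bar g$ with $c=\det(e,\bar g)/2i$, and
$$e^THe\,dt=\big(|c|^2(1-|a|^2)+|\bar c+ca|^2\big)\,d\tau. \tag{2.4}$$
Our main object is the positive measure
$$d\mathcal K=(g-v\bar g)^*H(g-v\bar g)\,dt=\big(1-|a|^2+|a-v|^2\big)\,d\tau. \tag{2.5}$$
It depends neither on the gauge nor on the normalization of $f$. For $H_\circ$ one has $f=e^{i\lambda x}N(x)(i\lambda,1)^T$, $\tau=\sqrt2\,x$ and $a=v=e^{i\tau}$. Hence $\mathcal K=0$ in this case.

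**Theorem 2.1.** *On $\mathbb R$ and on $\mathbb R_+$, the total mass of $\mathcal K$ is comparable to $\mathcal B(1)$.*

### 2.2. Some properties of frames

Let $D_z=\begin{bmatrix}0&-z\\1&0\end{bmatrix}$, and let $\mathbf 1$ be the identity matrix.

**Lemma 2.2.** *Let $A$ be a frame on $I=[s,s']$ of length $X$ and error $\varepsilon$.*

*i) We have $|\ell(I)^2-X^2|\le\varepsilon\sqrt{12X}$. In particular, $|X-1|\le\sqrt3\,\varepsilon$ if $\ell(I)=1$.*

*ii) If $\ell(I)=1$, $\varepsilon\le1$ and $|z|\le2$, then $Y(t)=A(t)^{-1}y(t)$ satisfies*
$$Y(t)=\big(e^{x(t)D_z}+O(\varepsilon)\big)Y(s),\qquad t\in I .$$

*iii) If $\ell(I)=1$ and two frames $A,\tilde A$ have errors at most $\varepsilon$, with $\varepsilon$ small, then $A^{-1}\tilde A=\pm\mathbf 1+O(\varepsilon)$.*

*iv) If $\ell(I)>0$, the infimum in (1.3) is attained, and $\delta(I)\le C\ell(I)^3$.*

*Proof.* i) The case $X=0$ is trivial. Let $\|\cdot\|$ be the seminorm of $L^2(I,A^THA)$. Then $\ell(I)^4=12X\min_c\|(1,-c)^T\|^2$. Write $(1,-c)=(1,-x)+(0,x-c)$. The first summand has norm $\varepsilon$, and the minimal norm of the second is $(X^3/12)^{1/2}$. The triangle inequality gives i).

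ii) Put $E=\Gamma-\operatorname{diag}(0,x')$. Since $\Gamma\ge0$, we have $\int_I\|E\|\le\varepsilon^2+2\varepsilon\sqrt X$. The equation for $Y$ is $Y'=(x'D_z+zJE)Y$, and Gronwall's inequality applies.

iii) We have $A^THA=x'H_\circ(x)+N(-x)^TEN(-x)$, and similarly for $\tilde A$. Integrate over $I$ and over its initial part with $\ell=1/2$. By i), the matrix $B=A^{-1}\tilde A$ satisfies
$$B^T(R_k+O(\varepsilon))B=R_k+O(\varepsilon),\qquad R_k=\int_0^{1/k}H_\circ,\quad k=1,2 .$$
The first relation shows that $R_1^{1/2}BR_1^{-1/2}$ is within $O(\varepsilon)$ of a rotation. By the second, this rotation commutes up to $O(\varepsilon)$ with the non-scalar symmetric matrix $R_1^{-1/2}R_2R_1^{-1/2}$. It is therefore $\pm\mathbf1+O(\varepsilon)$.

iv) Scale to $\ell(I)=1$. A frame making $\int_IA^THA$ scalar has bounded length and error. Conversely, by i), a bound on the error bounds $X$, hence $\int_IA^THA$, and hence $A$. $\square$

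**Lemma 2.3.** *If $I$ is a union of at most two intervals with $\ell\le1$, then $\log(1+\delta(I))\le C\mathcal K(I)$.*

*Proof.* First let $I$ be any interval with $T:=\tau(I)\le6$, and put $\epsilon^2=\mathcal K(I)$. We claim that
$$I\text{ has a frame of length } T/\sqrt2+O(\epsilon)\text{ and error }O(\epsilon). \tag{2.6}$$
Parametrize $I$ by $\tau\in[0,T]$, and multiply $f$ by a constant so that $v(0)\ge0$. By (2.5), the $L^2(0,T)$-norms of $a-v$ and $1-|a|$ are at most $\epsilon$. By (2.3), $v=v(0)e^{i\tau}+O(\epsilon)$. Hence $\sqrt T\,|1-v(0)|=O(\epsilon)$, and
$$\|a-e^{i\tau}\|_{L^2(0,T)}=O(\epsilon).$$
Choose the gauge in which $g(0)=g_\circ(0)$, where $g_\circ$ corresponds to $H_\circ$. Then $g$ is bounded, and $g=g_\circ+O(\epsilon)$ by (2.3).

Take the frame $\mathbf 1$. Formula (2.4) with $e=(0,1)^T$ gives $x=\tau/\sqrt2+O(\epsilon)$. So for $e=(1,-x)^T$ the coefficient $c$ is bounded and differs by $O(\epsilon)$ from its free value $c_\circ$. The free error vanishes, so $\bar c_\circ+c_\circ e^{i\tau}=0$. Thus the integral of (2.4) is $O(\epsilon^2)$, which proves (2.6).

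By (2.6) and Lemma 2.2 i), there is $\eta>0$ such that $\tau(I)=2$ and $\mathcal K(I)\le\eta$ imply $\ell(I)>1$. Now let $I$ be as in the statement. Cutting its two parts into pieces of $\tau$-length $2$, we get
$$\tau(I)\le4+2\mathcal K(I)/\eta .$$
If $\mathcal K(I)\le\eta$, then (2.6) gives $\delta(I)\le C\mathcal K(I)$.

Otherwise $1+\tau(I)\le C\mathcal K(I)$. In the gauge $g(0)=g_\circ(0)$ we have $|g|\le Ce^{\tau/2}$. By (2.4), $\int_I\operatorname{tr}H\le Ce^{\tau(I)}$, so the frame $\mathbf1$ gives $\delta(I)\le Ce^{3\tau(I)}$. $\square$

### 2.3. Proof of Theorem 2.1

Lemma 2.3 gives $\mathcal B(1)\le C\int d\mathcal K$.

For the converse, let $I_n=[t_n,t_{n+1}]$. Let $A_n$ be an optimal frame on $I_n\cup I_{n+1}$, with error $\varepsilon_n$. Denote by $\hat m_n^+$ the ratio of the first component of $A_n^{-1}f(t_n)$ to the second. Put
$$d_n=\max_{z\in\Delta}\left|\frac{\hat m_n^+-m_\circ}{\hat m_n^+-\overline{m_\circ}}\right|\le1,\qquad\Delta=\{|z-i|\le1/2\}.$$

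*Step 1: the Weyl functions are close to $m_\circ$.* Suppose that $\varepsilon_n+\varepsilon_{n+1}$ is small. Apply Lemma 2.2 i), ii) on $I_n$, and iii) on $I_{n+1}$. This gives
$$A_n^{-1}y(t_n)=\pm\big(e^{-D_z}+O(\varepsilon_n+\varepsilon_{n+1})\big)A_{n+1}^{-1}y(t_{n+1}). \tag{2.7}$$
The linear fractional map defined by $e^{-D_z}$ fixes $m_\circ(z)$. By (2.2) for $H_\circ$, it sends $\overline{\mathbb C_+}\cup\{\infty\}$ into $\mathbb C_+$. The Schwarz lemma and the compactness of $\Delta$ give an absolute $\theta<1$ such that
$$d_n\le\theta d_{n+1}+C\min(1,\varepsilon_n+\varepsilon_{n+1}).$$
If $\varepsilon_n+\varepsilon_{n+1}$ is not small, this inequality is trivial. Iterating it and using Young's inequality, we get
$$\sum_n d_n^2\le C\sum_n\min(1,\varepsilon_n^2)\le C\mathcal B(1). \tag{2.8}$$

*Step 2: intervals where $\eta_n:=d_n+\varepsilon_n$ is small.* For $t\in I_n$, let $\hat m$ be the ratio of the components of $A_n(t)^{-1}f(t)$. By Lemma 2.2 ii), $\hat m=m_\circ+O(\eta_n)$ on $\Delta$. Cauchy's estimate gives, at $z=i$,
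$$\hat v:=(1-i)\,\partial_z\hat m/\operatorname{Im}\hat m=1+O(\eta_n).$$
Up to a unimodular factor,
$$A_n(t)^{-1}(g-v\bar g)=(\operatorname{Im}\hat m)^{-1/2}\begin{bmatrix}\hat m-\hat v\,\overline{\hat m}\\1-\hat v\end{bmatrix}=\begin{bmatrix}O(1)\\O(\eta_n)\end{bmatrix}.$$
Therefore $\mathcal K(I_n)\le C\int_{I_n}(\Gamma_{11}+\eta_n^2\Gamma_{22})\le C\eta_n^2$.

*Step 3: the remaining intervals.* Let $\Omega_n=\int_{I_n}H$. For $z=i$ and either endpoint $s$ of $I_n$,
$$\int_{I_n}f^*Hf\asymp f(s)^*\Omega_nf(s).$$
To see this, use a gauge in which $\Omega_n$ is scalar. The upper bound follows from Gronwall's inequality. The lower bound follows from $|f(t)-f(s)|^2\le C\int_{I_n}f^*Hf$.

Since $W(t_{n+1})\ge\int_{I_{n+1}}f^*Hf$, we obtain
$$e^{\tau(I_n)}=\frac{W(t_n)}{W(t_{n+1})}\le1+C\operatorname{tr}(\Omega_{n+1}^{-1}\Omega_n).$$
Lemma 2.2 i), applied to $I_n$ and $I_{n+1}$, shows that $A_n$ has length at most $2+2\sqrt3\,\varepsilon_n$. Applying it to their union, we find
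$$2+\operatorname{tr}(\Omega_{n+1}^{-1}\Omega_n)=\ell(I_n\cup I_{n+1})^4\le C(1+\varepsilon_n)^4. \tag{2.9}$$
Thus $\mathcal K(I_n)\le C\tau(I_n)\le C\log(2+\varepsilon_n^2)$.

In both Steps 2 and 3 we have $\mathcal K(I_n)\le C\big(d_n^2+\log(1+\varepsilon_n^2)\big)$. Now (2.8) completes the proof. $\square$

**Remark 2.4.** If $\mathcal B(1)<\infty$, then (2.8) and Vitali's theorem show that $\hat m_n^+\to m_\circ$ locally uniformly in $\mathbb C_+$ as $|n|\to\infty$. On $\mathbb R$, the same holds for the ratio $\hat m_n^-$ of the components of $\sigma A_n^{-1}f^-(t_n)$. Indeed, $\sigma e^{D_z}\sigma=e^{-D_z}$, so we can invert (2.7) and repeat Step 1 in the opposite direction.

## 3. A sum rule, I: the half-axis

We follow the step-by-step method of Killip and Simon [11]. For a function $u$ that is smooth near $z=i$, put
$$\Lambda u=u(i)+2\,\frac{\partial u}{\partial\operatorname{Re}z}(i).$$
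This functional annihilates $\operatorname{Im}\sqrt z$ and $\operatorname{Im}(1/\sqrt z)$. In the Sturm–Liouville case, these two functions carry the length of an interval and the integral of the potential, neither of which is available here.

**Lemma 3.1.** *For $s<t$,*
$$\mathcal K([s,t])=\Lambda\log\frac{W(s,\cdot)}{W(t,\cdot)}+|w(t)|^2-|w(s)|^2. \tag{3.1}$$

*Proof.* By (2.2),
$$\gamma:=-\partial_t\log W=\operatorname{Im}z\,\frac{H_{11}|m_t|^2+2H_{12}\operatorname{Re}m_t+H_{22}}{\operatorname{Im}m_t}.$$
At a given $t$ we may assume $f(t,i)=(i,1)^T$. Then $\partial_zm_t=w$, $\tau'=\operatorname{tr}H$ and $a\tau'=H_{22}-H_{11}+2iH_{12}$. Differentiation gives
$$\Lambda\gamma=\operatorname{tr}H+2(H_{11}-H_{22})\operatorname{Im}w+4H_{12}\operatorname{Re}w=(1+2\operatorname{Im}\bar wa)\,\tau' .$$
By (2.3), $d|w|^2=2(|w|^2-\operatorname{Re}\bar wa)\,d\tau$. Hence
$$\Lambda\gamma\,dt+d|w|^2=(1+|v|^2-2\operatorname{Re}\bar va)\,d\tau=d\mathcal K.\qquad\square$$

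Define
$$P(\lambda)=\frac{4\sqrt2}\pi\,\frac{\lambda^2(1+\lambda^2)}{(1+\lambda^4)^2},\qquad G(\kappa)=\frac p{1-p^2}-\operatorname{artanh}p,\quad p=\frac{\sqrt2\,\kappa}{1+\kappa^2}.$$
Since $G=\sum_{n\ge1}\frac{2n}{2n+1}p^{2n+1}$ and $p\le1/\sqrt2$, we have
$$\lambda P(\lambda)\asymp G(\lambda)\asymp\omega(\lambda). \tag{3.2}$$

**Lemma 3.2.** *Let $F=F_1F_2\not\equiv0$. Suppose that $F_1$ is a Herglotz function which is meromorphic across $(-\infty,0)$ and real there, and that $F_2$ is a real entire function of exponential type with only real zeros. Then*
$$\Lambda\log|F|=\int_0^\infty P(\lambda)\log|F(\lambda^2)|\,d\lambda+\lim_{R\to\infty}\sum_{1/R<\kappa<R}G(\kappa)\operatorname{ord}_{-\kappa^2}F. \tag{3.3}$$
*The integral converges absolutely and the limit is finite.*

*Proof.* Let $Q(z)=\frac{2\sqrt2}\pi\sqrt z\,(1+z)(1+z^2)^{-2}$. Computing the residue at $i$ gives
$$\Phi(i)+2\Phi'(i)=\int_{\mathbb R}\Phi Q\,dz$$
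whenever $\Phi/(z+i)\in H^2(\mathbb C_+)$, and also for $\Phi=z$. On the positive half-axis, $Q\,|dz|=P(\lambda)\,d\lambda$. For $z=-\kappa^2$,
$$Q\,|dz|=\frac{4\sqrt2\,i}{\pi}\,\frac{\kappa^2(1-\kappa^2)}{(1+\kappa^4)^2}\,d\kappa=\frac i\pi\,G'(\kappa)\,d\kappa .$$
The function $\Phi=\log F_1$ is admissible because its imaginary part is bounded. Take real parts. The negative half-axis contributes
$$-\frac1\pi\int_0^\infty G'(\kappa)\arg F_1(-\kappa^2)\,d\kappa .$$
The argument takes only the values $0$ and $\pi$. As $\kappa$ grows, it jumps up at zeros and down at poles. Integration by parts proves (3.3) for $F_1$.

In particular, (3.3) holds for real constants and real linear functions. Taking $\Phi=z$, we obtain it for $e^{bz}$, $b\in\mathbb R$. So it holds for each factor of the Hadamard product
$$F_2=cz^ne^{bz}\prod_k(1-z/z_k)e^{z/z_k}.$$
We have $P\le C\lambda^{-4}$ and $G\le C\kappa^{-3}$. By scaling, the $k$-th factor contributes $O(|z_k|^{-3/2})$ both to the sum and to the integral of the absolute value. These bounds are summable. $\square$

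Taking $F$ constant shows that $\int_0^\infty P=1$. For a holomorphic $m:\mathbb C_+\to\mathbb C_+$, put
$$S(m)=\Lambda\log\operatorname{Im}m-\int_0^\infty P(\lambda)\log\operatorname{Im}m(\lambda^2)\,d\lambda+2\sum_jG(\kappa_j)-\frac{|m'(i)|^2}{(\operatorname{Im}m(i))^2}-c_\circ .$$
Here $-\kappa_j^2$ runs over the negative points of the support of the measure of $m$. The constant $c_\circ$ is fixed by $S(m_\circ)=0$. By the Schwarz–Pick lemma,
$$S(m)=\int_0^\infty P(\lambda)\log\frac{\operatorname{Im}m(i)}{\operatorname{Im}m(\lambda^2)}\,d\lambda+2\sum_jG(\kappa_j)+O(1)\ge-C. \tag{3.4}$$
The last inequality uses $\int_0^\infty P(\lambda)\operatorname{Im}m(\lambda^2)\,d\lambda\le C\operatorname{Im}m(i)$.

**Lemma 3.3.** *i) $S$ is lower semicontinuous under locally uniform convergence of maps $\mathbb C_+\to\mathbb C_+$.*

*ii) $S$ is invariant under the action of $SL_2(\mathbb R)$ on the values of $m$.*

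*iii) $S(m_s)=\mathcal K([s,t])+S(m_t)$ for $s<t$.*

*Proof.* i) The finite Nevanlinna measures converge weakly on $\mathbb R\cup\{\infty\}$. For a fixed measure $\mu_0$, the entropy $-\int\log(d\mu_0/d\mu)\,d\mu_0$ is weakly upper semicontinuous in $\mu$ [11, Section 5]. This applies to the integral term, with $d\mu_0=Q\,dz$ on $\mathbb R_+$. Every point of the limiting support is a limit of points of the approximating supports, so the sum is lower semicontinuous. The other terms are continuous.

ii) Invariance under affine maps follows from $\int P=1$. For $m\mapsto-1/m$, use $\operatorname{Im}(-1/m)=|m|^{-2}\operatorname{Im}m$ and (3.3) with $F=m$. Lemma 3.2 also shows that the two eigenvalue sums are finite simultaneously. If the negative support is not discrete, both sides are infinite.

iii) Write $f(s)=T(z)f(t)$, where $T$ is real entire of exponential type and $\det T=1$. The negative supports for $m_s$ and $m_t$ are discrete simultaneously, and we may assume that they are. Put
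$$F=f_2(s)/f_2(t)=T_{21}m_t+T_{22}.$$
By (2.2), the linear fractional map $T(z)$ sends $\mathbb C_+$ into itself for $z\in\mathbb C_+$. Also by (2.2), a non-real zero of $T_{21}$ forces $H_{11}=0$ on $[s,t]$, in which case $F=1$. Otherwise $T_{22}/T_{21}$ is a Herglotz function, and Lemma 3.2 applies to $F=T_{21}(m_t+T_{22}/T_{21})$.

On $(-\infty,0)$, the divisor of $F$ is the set of poles of $m_s$ minus the set of poles of $m_t$. Furthermore,
$$W(s)/W(t)=|F|^2\operatorname{Im}m_s/\operatorname{Im}m_t$$
in $\mathbb C_+$, and $|F|^2\operatorname{Im}m_s=\operatorname{Im}m_t$ a.e. on $\mathbb R$. Substituting (3.3) into (3.1) gives iii). $\square$

**Theorem 3.4.** *For every system on $\mathbb R_+$, we have $S(m_+)=\mathcal K(\mathbb R_+)$.*

*Proof.* If $\mathcal K(\mathbb R_+)=\infty$, use Lemma 3.3 iii) and (3.4).

Otherwise $\hat m_n^+\to m_\circ$, by Theorem 2.1 and Remark 2.4. Lemma 3.3 gives
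$$S(m_+)=\mathcal K([0,t_n])+S(\hat m_n^+),\qquad\liminf_n S(\hat m_n^+)\ge0 .$$
So $S(m_+)\ge\mathcal K(\mathbb R_+)$.

For the opposite inequality, replace $H$ on $(t_n,\infty)$ by $A_n^{-T}H_\circ(t-t_n)A_n^{-1}$. Let $m^{(n)}$ and $\mathcal K^{(n)}$ correspond to the new system. The Weyl discs of $H$ shrink to a point, so $m^{(n)}\to m_+$. By Lemma 3.3, $S(m^{(n)})=\mathcal K^{(n)}([0,t_n])$.

Let $F_n(\zeta)$ be the value $y_2(0)$ for the solution with $y(t_n)=A_n(\zeta,1)^T$. For each $z\in\Delta$ this is an affine function of $\zeta$ without zeros in $\mathbb C_+$. Hence
$$\left|\frac{F_n(m_\circ)}{F_n(\hat m_n^+)}-1\right|\le\frac{|m_\circ-\hat m_n^+|}{\operatorname{Im}\hat m_n^+}\to0\quad\text{uniformly on }\Delta .$$
The ratios $W(0)/W(t_n)$ for the old and the new system are
$$|F_n(\hat m_n^+)|^2\,\frac{\operatorname{Im}m_+}{\operatorname{Im}\hat m_n^+}\qquad\text{and}\qquad|F_n(m_\circ)|^2\,\frac{\operatorname{Im}m^{(n)}}{\operatorname{Im}m_\circ}.$$
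By (3.1) and Cauchy's estimate, $\mathcal K^{(n)}([0,t_n])-\mathcal K([0,t_n])\to0$. Lower semicontinuity now gives $S(m_+)\le\mathcal K(\mathbb R_+)$. $\square$

*Proof of Theorem 1.3 on $\mathbb R_+$.* Apply Theorems 2.1 and 3.4 to $h^{-2}H$. By (2.1) and (3.4), $\mathcal B(h)$ is comparable to the non-negative quantity
$$-\int_0^\infty hP(h\lambda)\log\operatorname{Im}m_+(\lambda^2)\,d\lambda+2\sum_jG(h\kappa_j)+\log\operatorname{Im}m_+(ih^{-2})+O(1).$$
Put $h=2^k$ and sum with the weights $2^{-|k|}$. By Harnack's inequality, the last two terms give an absolutely convergent series. By (1.4) and (3.2), the resulting weights in the first two terms are comparable to $(1+\lambda^2)^{-1}$ and $\kappa_j/(1+\kappa_j^2)$. Finally,
$$\int_0^\infty\frac{\log^+\operatorname{Im}m_+(\lambda^2)}{1+\lambda^2}\,d\lambda<\infty,$$
because $\lambda(1+\lambda^2)^{-2}\operatorname{Im}m_+(\lambda^2)$ is integrable. So the series converges exactly when both conditions of Definition 1.1 hold. $\square$

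## 4. A sum rule, II: the scattering data

Let $\mathcal K_h$ be the measure (2.5) for the Hamiltonian $h^{-2}H$, and put
$$\Sigma_h=\int_0^\infty hP(h\lambda)L(\lambda)\,d\lambda+2\sum_jG(h\kappa_j).$$

**Theorem 4.1.** *For every system on $\mathbb R$ and every $h>0$, we have $\Sigma_h=\mathcal K_h(\mathbb R)$. Moreover, $\Sigma_h$ is lower semicontinuous as a function of $(m_+,m_-)$.*

*Proof.* Take $h=1$. We first show that
$$\Sigma_1=S(m_+)+S(m_-)+\Xi(m_+,m_-), \tag{4.1}$$
where
$$\Xi=\Lambda\log\frac{|m_++m_-|^2}{4\operatorname{Im}m_+\operatorname{Im}m_-}+\sum_\pm\frac{|m_\pm'(i)|^2}{(\operatorname{Im}m_\pm(i))^2}+2c_\circ .$$
If there is negative essential spectrum, both sides are infinite. Otherwise, the negative eigenvalues are the zeros of $m_++m_-$ together with the common poles of $m_\pm$. Thus on $(-\infty,0)$ the divisor of $m_++m_-$ is the set of eigenvalues, minus the poles of $m_+$, minus the poles of $m_-$. Now (3.3) with $F=m_++m_-$ gives (4.1).

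The function $\Xi$ is finite and continuous, which proves the semicontinuity. Applying (4.1) to $H_\circ$ shows that $\Xi(m_\circ,m_\circ)=0$.

The sum $\mathcal B(1)$ consists of the half-axis sums for $H$ and $\check H$, and one more term. If it is infinite, then $\Sigma_1=\mathcal K(\mathbb R)=\infty$ by (4.1) and Theorems 2.1 and 3.4.

If it is finite, apply (4.1) to $A_n^TH(t_n+\cdot)A_n$. This system has the same $L$ and the same eigenvalues, and its Weyl functions are $\hat m_n^\pm$. By Theorem 3.4,
$$\Sigma_1=\mathcal K([t_n,\infty))+\check{\mathcal K}([-t_n,\infty))+\Xi(\hat m_n^+,\hat m_n^-),$$
where $\check{\mathcal K}$ corresponds to $\check H$. Let $n\to-\infty$. The second term is the tail of a convergent integral, and the third tends to zero by Remark 2.4. $\square$

Theorem 1.4 follows from Theorems 2.1 and 4.1, together with (2.1) and (3.2). This also completes the proof of Theorem 1.3.

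## 5. Canonical system and Sturm–Liouville equation

By (3.2), $\mathcal E\asymp\int_0^\infty\Sigma_h\,h^{-2}dh$. Suppose that $\mathcal E<\infty$. By Theorem 4.1,
$$\mu(I)=\int_0^\infty\mathcal K_h(I)\,\frac{dh}{h^2}$$
defines a finite measure without atoms, and $\mu(\mathbb R)\asymp\mathcal E$. Lemma 2.3 and Lemma 2.2 iv) give, for $0<\ell(I)\le h$,
$$\delta(I)\le Ch^3\mathcal K_h(I),\qquad\text{and hence}\qquad\delta(I)\le C\ell(I)^4\mu(I). \tag{5.1}$$
The next lemma derives smoothness from approximation at all scales, in the spirit of Dorronsoro [6].

**Lemma 5.1.** *There is an absolute $\eta>0$ with the following property. If $\ell(I_0)>0$ and $\ell(I_0)\mu(I_0)\le\eta$, then (1.2) holds on $I_0$. The $x$-length of $I_0$ is comparable to $\ell(I_0)$, and*
$$q=\rho'+\rho^2,\qquad\int_{I_0}\rho^2\,dx\le C/\ell(I_0).$$

*Proof.* We may assume that $\ell(I_0)=1$ and that $\mathbf 1$ is an optimal frame on $I_0$. Let $I\subset I_0$ with $\ell(I)=h>0$. Let $A_I$ be an optimal frame on $I$, with coordinate $x_I(t)$. By (5.1), its rescaled error $(\delta(I)/h^3)^{1/2}$ is $O(\sqrt{\eta h})$. So its length lies in $[h/2,2h]$.

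*Step 1: a bound for the frames.* Put $(c,d)^T=A_I^{-1}(0,1)^T$. We claim that, for a suitable sign of $A_I$,
$$|c|\le C\sqrt{\eta/h},\qquad|d-1|\le C\sqrt\eta. \tag{5.2}$$
Choose intervals $I_0\supset I_1\supset\dots\supset I_k=I$ such that $h_j=\ell(I_j)$ equals $2^{-j}$ for $j<k$, and $h_{k-1}\le2h_k$. Compare $A_{I_j}$ with the restriction of $A_{I_{j-1}}$, using Lemma 2.2 iii) and (2.1). For some $s_j\in[0,4h_j]$,
$$\begin{bmatrix}h_jc_j\\d_j\end{bmatrix}=\Big(\mathbf1+O\big(\sqrt{\eta h_j}\big)\Big)\begin{bmatrix}h_jc_{j-1}\\d_{j-1}+s_jc_{j-1}\end{bmatrix},\qquad(c_0,d_0)=(0,1).$$
As long as $h_{j-1}|c_{j-1}|+|d_{j-1}|\le2$, this gives $|c_j-c_{j-1}|\le C\sqrt{\eta/h_j}$. Summing, we get $|c_j|\le C\sqrt{\eta/h_j}$, and then $|d_j-d_{j-1}|\le C\sqrt{\eta h_j}$. For small $\eta$ the assumed bound persists, and (5.2) follows by induction.

*Step 2: polynomial approximation.* Let $M(t)=\int_{\min I_0}^tH_{22}$. For $0\le x\le2h$ put
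$$\psi_I(x)=d+cx=1+O(\sqrt\eta),\qquad M_I(x)=M(\min I)+\int_0^x\psi_I^2 .$$
On $I$ we have $H_{22}=c^2\Gamma_{11}+2c\psi_I\Gamma_{12}+\psi_I^2x_I'$. By (5.1) and (5.2),
$$M(t)=M_I(x_I(t))+O\big(\sqrt{\delta(I)}\big).$$
In particular, the increment of $M$ over $I$ is comparable to $h$.

The first column of $A_IN(x)$ has the form $\psi_I(x)(1,-\phi_I(x))^T$. Since $\det A_I=1$, we have $\phi_I'=\psi_I^{-2}$. So $\phi_I\circ M_I^{-1}$ has first derivative $\psi_I^{-4}$, and its $n$-th derivative is $O(|c|^{n-1})$ for $2\le n\le4$.

Let $p_I$ be the cubic Taylor polynomial of this function at $M(\min I)$. Then $p_I'=1+O(\sqrt\eta)$ on the ranges of $M|_I$ and $M_I$, and
$$\phi_I(x_I(t))=p_I(M(t))+O\big(\sqrt{\delta(I)}+h^{5/2}\big).$$

Put $b=H_{12}/H_{22}$, with $b=0$ where $H_{22}=0$. Put $r=H_{11}-b^2H_{22}\ge0$. The quadratic form of $H$ at $(1,-p)^T$ equals $H_{22}(b-p)^2+r$. Therefore
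$$\int_I(b-p_I(M))^2\,dM+\int_Ir\,dt\le C\big(\delta(I)+h^6\big)\le Ch^4. \tag{5.3}$$
We can cover $I_0$ by $O(1/h)$ subintervals with $\ell=h$. Letting $h\to0$ gives $r=0$ a.e. Hence $H_{22}>0$ a.e., and
$$H\,dt=(b,1)^T(b,1)\,dM .$$
Every non-degenerate subinterval has $\ell>0$. Otherwise it would lie in intervals with arbitrarily small positive $\ell$, and $M$ would be constant on it.

*Step 3: smoothness.* Regard $b$ as a function of $M\in[0,M_0]$, where $M_0\asymp1$. We use the standard description of the Sobolev space by fourth differences [20, Section 3.4.2]:
$$\|b\|_{H^2(0,M_0)}^2\asymp\|b\|_2^2+\int_0^{M_0/4}\|\Delta_u^4b\|^2_{L^2(0,M_0-4u)}\,\frac{du}{u^5}.$$
Taking $I=I_0$ in (5.3) gives $\|b\|_2\le C$.

For a given $u$, choose intervals of $M$-length comparable to $u$, with bounded overlap, such that each $[M,M+4u]\subset[0,M_0]$ lies in one of them. Fourth differences annihilate cubic polynomials. So (5.3) and the first inequality in (5.1) give, for a fixed large $C_1$,
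$$\|\Delta_u^4b\|_2^2\le C\big(u^3\mathcal K_{C_1u}(I_0)+u^5\big).$$
Consequently $\|b\|_{H^2}^2\le C(1+\mu(I_0))\le C$. In particular, $b\in C^1$. Shrinking $I$ to a point in (5.3) shows that $1/2\le b'\le2$.

Now put
$$dx=(b')^{1/2}dM,\qquad\psi=(b')^{-1/4},\qquad\xi=\psi\,(b,1)^T,\qquad\rho=\frac{d\log\psi}{dx}.$$
Then $H\,dt=\xi\xi^Tdx$ and $\psi^2\,db/dx=1$. Thus (1.2) holds with $q=\rho'+\rho^2$, and $\|\rho\|_2\le C$. $\square$

*Proof of Theorem 1.6.* Let $\mathcal E<\infty$. Lemma 5.1 applies to all intervals with a fixed sufficiently small value of $\ell$. By uniqueness, the local representations fit together. So (1.2) holds globally, and $x$ ranges over all of $\mathbb R$. From now on we use the variable $x$.

If $\mu=0$, applying the lemma on arbitrarily long intervals gives $q=0$. Otherwise, let $I_x=[x-R(x),x+R(x)]$ be the largest interval centered at $x$ with $\ell(I_x)\mu(I_x)\le\eta$. Equality holds here, and $R$ is $1$-Lipschitz because $\ell\mu$ is monotone under inclusion. By Lemma 5.1, $\mu(I_x)\asymp1/R(x)$. In particular, $\inf R>0$.

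Select a maximal disjoint family $\{I_y\}$, going through the classes $2^k\le R<2^{k+1}$ in increasing order. Each $I_x$ meets a selected $I_y$ with $R(y)\le2R(x)$. Then $5R(x)\ge R(y)+|x-y|$, and so
$$\int_{\mathbb R}\frac{dx}{R(x)^2}\le C\sum_y\frac1{R(y)}\le C\mu(\mathbb R).$$

Define a two-sided sequence by $x_0=0$ and $x_{k+1}=x_k+R(x_k)/4$. Let $\chi_k$ be the piecewise linear partition of unity with these nodes. Then
$$\operatorname{supp}\chi_k\subset \operatorname{int}I_{x_k},\qquad|\chi_k'|\le \frac C{R(x_k)},\qquad\sum_k\frac1{R(x_k)}\le C\int_{\mathbb R}\frac{dx}{R(x)^2}\le C\mathcal E .$$
On $I_{x_k}$ we have $q=\rho_k'+\rho_k^2$ with $\|\rho_k\|_2^2\le C/R(x_k)$. Hence $q=\rho'+u$, where
$$\rho=\sum_k\chi_k\rho_k,\qquad u=\sum_k(\chi_k\rho_k^2-\chi_k'\rho_k),\qquad\|\rho\|_2^2+\|u\|_1\le C\mathcal E .$$

Conversely, let $q=\rho'+u$, first with $\rho,u\in C_c^\infty$. In the sense of forms,
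$$-\frac{d^2}{dx^2}+q\ge\frac12\Big(-\frac{d^2}{dx^2}-4\rho^2-2|u|\Big).$$
The critical Lieb–Thirring inequality [9] states that $\sum\kappa_j\le\frac12\int V$ for $-d^2/dx^2-V$ with $V\ge0$. The Zakharov–Faddeev trace formula [21] reads
$$\int q\,dx=\frac2\pi\int_0^\infty L\,d\lambda-4\sum_j\kappa_j. \tag{5.4}$$
Together they give $\mathcal E\le C(\|\rho\|_2^2+\|u\|_1)$.

In general, approximate $\rho$ in $L^2$ and $u$ in $L^1$. The coefficients of the first order system for $(\xi,\xi'-\rho\xi)$ converge in $L^1_{\rm loc}$. So, with fixed initial values, the Hamiltonians converge locally uniformly. Since $H$ is in the limit point case, the Weyl functions converge. The semicontinuity in Theorem 4.1 and Fatou's lemma preserve the bound for $\int_0^\infty\Sigma_hh^{-2}dh$. $\square$

*Proof of Corollary 1.7.* In the Szegő/Blaschke class, the stated conditions mean exactly that $\mathcal E<\infty$. They are sufficient by Theorem 1.6, since $L^1\subset H^{-1}$. For necessity, it is enough to show that $q\in H^{-1}(\mathbb R)$ implies
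$$\int_0^1\Sigma_h\frac{dh}{h^2}\asymp\sum_j\frac{\kappa_j^3}{1+\kappa_j^2}+\int_0^\infty\frac{\lambda^2L(\lambda)}{1+\lambda^2}\,d\lambda<\infty. \tag{5.5}$$
We use the perturbation determinant, as in [13]. Let $q\in C_c^\infty$, $\kappa\ge1$, and
$$B=(\kappa^2-\partial^2)^{-1/2}\,q\,(\kappa^2-\partial^2)^{-1/2}.$$
Then $\|B\|_{HS}^2\le C\|q\|^2_{H^{-1}}/\kappa$ [13, Section 2]. Fix $\kappa$ so that $\|B\|_{HS}\le1/2$. Then all $\kappa_j<\kappa$.

By the Jost–Pais formula (see [8]), $\det(1+B)$ is the reciprocal of the transmission coefficient at $i\kappa$. Its Poisson–Jensen representation and (5.4) give
$$\sum_j\Big(\log\frac{\kappa+\kappa_j}{\kappa-\kappa_j}-\frac{2\kappa_j}\kappa\Big)+\frac1{\pi\kappa}\int_0^\infty\frac{\lambda^2L(\lambda)}{\lambda^2+\kappa^2}\,d\lambda=\operatorname{tr}B-\log\det(1+B)\le1 .$$
This bounds (5.5) in terms of $\|q\|_{H^{-1}}$. For a general $q=\rho'+u$ with $\rho,u\in L^2$, pass to the limit as above. $\square$

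For the data $s_+=\lambda/(\lambda+i)$ of [14, Section 6], we have $L=\log(1+\lambda^2)$ and $\mathcal E=\infty$. This agrees with the observation made there that the system is not a Sturm–Liouville equation.

## 6. Appendix. An example

Let $c_n$ be real numbers of arbitrary signs. On $\mathbb R_+$ put
$$H=(b,1)^T(b,1),\qquad b(t)=t+\sum_{1\le n\le t}c_n .$$
Then $-y_1''=zb'y_1$. This is a homogeneous string with masses $c_n$ attached at the integers. We claim that *the system is of the Szegő/Blaschke class if and only if $\sum|c_n|<\infty$.*

Suppose that the sum is finite, and allow constants to depend on it. Put $V(I)=\sum_{n\in I}|c_n|$. The frame $N(b(\min I))$ and Lemma 2.2 i) give
$$\delta(I)\le|I|V(I)^2,\qquad|I|\le\ell(I)+\sqrt{12}\,V(I).$$
So the term of $\mathcal B(h)$ corresponding to $I=[t_k,t_{k+2}]$ is at most $C\log(1+V(I)^2/h^2)$. For $h\ge1$ this gives $\mathcal B(h)\le C$. For $h\le1$ each such $I$ contains a bounded number of integers, and therefore
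$$\mathcal B(h)\le C\sum_n\log(1+c_n^2/h^2).$$
Since $\sum_{k\le0}2^k\log(1+4^{-k}c^2)\le C|c|$, Theorem 1.3 applies.

Conversely, let $h\le\eta\min(1,|c_n|)$ with a small absolute $\eta$. Let $I_k=[t_k,t_{k+1}]$ contain $n$. Then $|I_k|\le2h$ and $|I_{k\pm1}|=h$. The values of $b$ inside $I_{k-1}$ and inside $I_{k+1}$ differ by at least $|c_n|-4h$. With $\Omega_k=\int_{I_k}H$, we get
$$\operatorname{tr}(\Omega_{k+1}^{-1}\Omega_k)\,\operatorname{tr}(\Omega_k^{-1}\Omega_{k-1})\ge\operatorname{tr}(\Omega_{k+1}^{-1}\Omega_{k-1})\ge12\,(|c_n|/h-4)^2 .$$
By (2.9), one of the two terms of $\mathcal B(h)$ involving $I_k$ is at least $\log2$. Different integers $n$ give different terms. So Theorem 1.3 forces $\sum\min(1,|c_n|)<\infty$, which proves the claim.

If $c_n<0$, then $e^{-\kappa|t-n|}$ with $\kappa=2/|c_n|$ solves the string equation on $(n-1,n+1)$ at $z=-\kappa^2$. Cutting it off gives an approximate eigenfunction when $c_n$ is small. Thus, for a summable sequence with infinitely many negative terms, the system is of the Szegő/Blaschke class and its spectrum is unbounded below.

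## References

1. R. Bessonov, S. Denisov, *A spectral Szegő theorem on the real line*, Adv. Math. 359 (2020).
2. R. Bessonov, S. Denisov, *De Branges canonical systems with finite logarithmic integral*, Anal. PDE 14 (2021).
3. R. Bessonov, S. Denisov, *Szegő condition, scattering, and vibration properties of Krein strings*, Invent. Math. 234 (2023).
4. D. Damanik, B. Eichinger, P. Yuditskii, *Szegő's theorem for canonical systems: the Arov gauge and a sum rule*, J. Spectr. Theory 11 (2021).
5. D. Damanik, C. Remling, *Schrödinger operators with many bound states*, Duke Math. J. 136 (2007).
6. J. R. Dorronsoro, *A characterization of potential spaces*, Proc. Amer. Math. Soc. 95 (1985).
7. J. Eckhardt, A. Kostenko, *Trace formulas and inverse spectral theory for generalized indefinite strings*, Invent. Math. 238 (2024).
8. F. Gesztesy, K. A. Makarov, *(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited*, Integral Equations Operator Theory 47 (2003).
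9. D. Hundertmark, E. H. Lieb, L. E. Thomas, *A sharp bound for an eigenvalue moment of the one-dimensional Schrödinger operator*, Adv. Theor. Math. Phys. 2 (1998).
10. P. W. Jones, *Rectifiable sets and the traveling salesman problem*, Invent. Math. 102 (1990).
11. R. Killip, B. Simon, *Sum rules for Jacobi matrices and their applications to spectral theory*, Ann. of Math. 158 (2003).
12. R. Killip, B. Simon, *Sum rules and spectral measures of Schrödinger operators with $L^2$ potentials*, Ann. of Math. 170 (2009).
13. R. Killip, M. Vişan, X. Zhang, *Low regularity conservation laws for integrable PDE*, Geom. Funct. Anal. 28 (2018).
14. S. Kupin, F. Peherstorfer, A. Volberg, P. Yuditskii, *Inverse scattering problem for a special class of canonical systems and non-linear Fourier integral. Part I: asymptotics of eigenfunctions*, arXiv preprint (2005).
15. M. Langer, J. Reiffenstein, H. Woracek, *Eigenvalue distribution of canonical systems: trace class and sparse spectrum*, arXiv preprint.
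16. F. Peherstorfer, P. Yuditskii, *Asymptotics of orthonormal polynomials in the presence of a denumerable set of mass points*, Proc. Amer. Math. Soc. 129 (2001).
17. C. Remling, *Spectral Theory of Canonical Systems*, De Gruyter, 2018.
18. B. Simon, A. Zlatoš, *Sum rules and the Szegő condition for orthogonal polynomials on the real line*, Comm. Math. Phys. 242 (2003).
19. A. Volberg, P. Yuditskii, *On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length*, Comm. Math. Phys. 226 (2002).
20. H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
21. V. E. Zakharov, L. D. Faddeev, *Korteweg–de Vries equation: a completely integrable Hamiltonian system*, Funct. Anal. Appl. 5 (1971).
22. *An inverse scattering transform for KdV with general square-integrable initial data*, arXiv:2612.42381.
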